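# Entrainment control of chaos on unstable periodic orbits with logarithmically many pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that every unstable periodic orbit of the Lorenz system can be maintained without feedback by a bounded force that is switched on only $O(\log T)$ times up to time $T$. Between pulses the goal lies exactly on the orbit. For a prescribed convergence rate, the least number of pulses is determined up to an additive constant. Periodic versions of the control attract all initial states. A necessary and sufficient condition is given for logarithmic control with arbitrarily small amplitude.

## 1. Introduction

Feedback can hold a chaotic system on an unstable periodic orbit (UPO) with vanishing effort [1]. Without feedback the task is harder. Weak periodic perturbations may suppress chaos [2], but do not prescribe the resulting motion. Entrainment control [3, 4] does prescribe it. Its goal trajectories, however, have traditionally been placed in contracting regions far from the attractor.

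Mettin [5] brought the goal close to a UPO. By numerical optimization he deformed one Lorenz orbit by a few percent and obtained a stable goal, with forces below about 10% of the vector field. Simulations suggested global attraction. He also pointed out that a theory of open-loop stabilization of UPOs was missing. Lee, Burghi and Sepulchre [6] later designed contracting open-loop inputs, using impulse trains for stable limit cycles and long stays in a contracting region for the Lorenz system. In all these schemes the force acts permanently or at a fixed repetition rate, so the effort grows linearly with time.

In this paper the effort is reduced to logarithmic growth. Let a UPO in three dimensions have Floquet exponents $\lambda,0,-\nu$. Entrainment at exponential rate $c$ requires at least $\log T/\log q-O(1)$ pulses up to time $T$, where

$$c\,(1+q+q^2)=\nu-\lambda q \tag{1}$$

(Theorem 1). This bound is attained for every UPO of the Lorenz system, at all positive parameter values. The construction gives globally attracting periodic goals whose mean force and mean distance from the UPO are arbitrarily small (Theorem 2). Theorem 3 determines when the peak force can be made arbitrarily small as well.

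Several ingredients have precedents. Turning expanding directions into contracting ones underlies stabilization by vibration or rotation [7, 8], as well as Mañé's perturbation argument [9]. Bochi and Bonatti [10] showed that dominated splittings are the only obstruction to such mixing when derivatives may be perturbed freely. Growing residence times near a saddle occur at attracting heteroclinic cycles [11] and in wandering domains near tangencies [12]. Control of volume-preserving maps by additive forces is studied on the torus in [13]. The contribution here is the sharp law (1) and its realization by additive forces.

## 2. Entrainment control

We consider

$$\dot x=f(x)+u(t),\qquad x\in\mathbb R^3,$$

with $f$ of class $C^\infty$ and $u$ piecewise continuous. A goal trajectory $z$ becomes a solution under the force $u=\dot z-f(z)$. Its linearization is $\dot\Phi=Df(z(t))\Phi$, $\Phi(0)=I$. We say that $z$ *entrains* a neighborhood $B$ of $z(0)$ *at rate* $c$ if

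$$|x(t)-z(t)|\le Ce^{-ct}|x(0)-z(0)|\qquad(t\ge0,\ x(0)\in B).\tag{2}$$

This implies $\|\Phi(t)\|\le Ce^{-ct}$.

Let $\Gamma$ be a periodic orbit of the free flow $\phi_t$, with period $\omega$ and Floquet exponents $\lambda>0>-\nu$. We assume that it contracts volume:

$$D=\nu-\lambda>0.$$

For $0<c<D/3$, Eq. (1) has a unique positive root $q$, and $q>1$.

A bounded goal with $z(0)\in\Gamma$ is said to *follow* $\Gamma$ if $z\in\Gamma$ and $u=0$ outside a locally finite family of nonoverlapping *excursions* $[t_j,t_j+\ell_j]$. Here $0=t_0<t_1<\cdots$, and $\ell_j\le L(j+1)$ for some constant $L$. Let $n(T)$ be the number of $t_j<T$, and write $\Delta_j=t_{j+1}-t_j$.

**Theorem 1.** *Let $0<c<D/3$. If $z$ follows $\Gamma$ and $\|\Phi(t)\|\le Ce^{-ct}$ on $[0,T]$, then*

$$n(T)\ge\frac{\log T}{\log q}-C'.$$

*The constant $C'$ depends only on $f,\Gamma,c,C,L$ and a bound for $z$.*

*Proof.* Put $n=n(T)$ and reset $t_n=T$. Let $\Phi_j=\Phi(t_j)$ and $\Psi_j=\Phi_{j+1}\Phi_j^{-1}$, and denote singular values by $s_1\ge s_2\ge s_3$. Floquet theory on $\Gamma$ and Gronwall's inequality on the excursions give

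$$(\log s_1,\log s_2,\log s_3)(\Psi_j)=(\lambda,0,-\nu)\Delta_j+O(j+1).\tag{3}$$

Hence $t_1=O(1)$ and $\log\det\Phi_j=-Dt_j+O(j^2)$.

Invertible $3\times3$ matrices satisfy

$$s_1(X)s_2(X)\,s_2(Y)s_3(Y)\le s_1(XY)s_2(XY),\qquad s_2(X)s_2(Y)\le s_1(XY).$$

The first inequality compares the largest and smallest expansions of area. For the second, take a plane on which $|Yv|\ge s_2(Y)|v|$ and a plane on which $|XYv|\ge s_2(X)|Yv|$. They share a line.

Applying the first inequality to $\Psi_j\Phi_j$ and the second to $\Psi_{j+1}\Phi_{j+1}$, we get

$$s_1(\Psi_j)\,s_2(\Psi_j)\,s_2(\Psi_{j+1})\det\Phi_j\le\|\Phi_j\|\,\|\Phi_{j+1}\|\,\|\Phi_{j+2}\|.$$

Taking logarithms yields

$$ct_{j+2}+(\lambda+c)t_{j+1}-(\nu-c)t_j\le O(j^2+1).$$

By (1), the characteristic polynomial of the left side has roots $q$ and $-q'<0$. Thus $w_j=t_{j+1}+q't_j$ satisfies $w_{j+1}\le qw_j+O(j^2+1)$. Since $w_0=O(1)$ and $q>1$, we obtain $T\le w_{n-1}=O(q^n)$. ∎

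Small deformations of the UPO gain little. Suppose that between excursions the goal is only required to stay within $\delta$ of a solution on $\Gamma$. By roughness of exponential dichotomies [14], the exponents in (3) change by $o(1)$ as $\delta\to0$. The same proof then applies with $q+o(1)$ in place of $q$.

## 3. Optimization of the goal trajectory

To attain the bound, we use pulses that permute the three Floquet directions cyclically. A direction that has just been contracted is the next to be expanded.

Fix $p\in\Gamma$ and put $F=\phi_\omega$. The eigenvalues $\mu_1,1,\mu_3$ of $DF(p)$ are real, with $|\mu_1|=e^{\lambda\omega}$ and $|\mu_3|=e^{-\nu\omega}$. Let $\psi^u,\psi^s$ parametrize the smooth local unstable and stable curves of $F$, with $\psi^u(0)=\psi^s(0)=p$. Define local coordinates by

$$x=\phi_{y_2}\bigl(\psi^u(y_1)+\psi^s(y_3)-p\bigr),$$

and write $|y|=\max_i|y_i|$. The map $F$ commutes with translations in $y_2$ and preserves the other two axes. Therefore, with $\rho=|y_1|+|y_3|$,

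$$F(y)=\bigl(\mu_1y_1(1+O(\rho)),\ y_2+O(y_1y_3),\ \mu_3y_3(1+O(\rho))\bigr).\tag{4}$$

**Lemma 1.** *There is $\delta>0$ such that, if $e^{\lambda\omega N}|y_1|,|y_2|,|y_3|\le\delta$, then the iterates $y^k=F^k(y)$, $0\le k\le N$, satisfy*

$$|y_1^k|\le2e^{\lambda\omega k}|y_1|,\qquad |y_2^k|\le|y_2|+|y_1|,\qquad |y_3^k|\le2e^{-\nu\omega k}|y_3|.$$

*Proof.* Assume the bounds before step $k$. The preceding values of $\rho$ sum to $O(\delta)$, uniformly in $N$. For small $\delta$, the factors $1+O(\rho)$ in (4) therefore have product at most 2. The change in $y_2$ is at most $O(|y_1y_3|)\sum_ie^{-D\omega i}=O(\delta)|y_1|$. This gives the bounds at step $k$. ∎

A *pulse* is a force on an interval $[0,\ell]$ whose solution from $p$ returns to $p$ at time $\ell$. Let $G=(G_1,G_2,G_3)$ be its time-$\ell$ map in the coordinates $y$. We call the pulse *aligning of order* $m\ge1$ if the Taylor polynomial of degree $m$ of $G_1$ vanishes on $\{y_3=0\}$, and that of $G_2$ vanishes on $\{y_1=y_3=0\}$.

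**Proposition.** *Let $0<c<D/3$ and $(m+3)c\ge D$. Suppose a sequence of aligning pulses of order $m$ is given, with durations $\ell_j\le L(j+1)$ and with trajectories from $p$ in a common compact set. Then whole free periods on $\Gamma$ can be inserted between them so that the resulting goal entrains a neighborhood of $p$ at rate $c$, and*

$$n(T)=\frac{\log T}{\log q}+O(1).\tag{5}$$

*Proof.* The variational equations of all orders do not contain $u$. By Gronwall's inequality, the derivatives of the $j$th pulse map up to order $m+1$ are at most $e^{O(j+1)}$ on a ball of radius $e^{-O(j+1)}$.

Let $y$ be the state at time $t_j$ and put $w=\max(|y_3|,|y|^{m+1})$. Taylor's theorem and Lemma 1 give a constant $K\ge2$, independent of the schedule, with the following property. Set $K_j=K^{j+1}$. If $K_j|y|\le1$ and $K_je^{\lambda\Delta_j}w\le1$, then

$$\begin{aligned}
|y_1(t)|&\le K_je^{\lambda\Delta_j}w,\\
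|y_2(t)|&\le K_j\max(|y_1|,w),\\
|y_3(t)|&\le K_je^{-\nu(t-t_j)}|y|
\end{aligned}\tag{6}$$

at all times $t=t_j+\ell_j+k\omega\le t_{j+1}$. After enlarging $K$, the last right-hand side also bounds $|x(t)-z(t)|$ during the pulse.

Choose $\Delta_j\in\ell_j+\omega\mathbb N$ within $\omega$ of $q^j+\beta j+\beta'$. We require

$$(\nu-c)\Delta_j-(\lambda+c)\Delta_{j+1}-c\Delta_{j+2}\ge(3j+9)\log K.\tag{7}$$

The terms in $q^j$ cancel by (1). The left side of (7) is then

$$(D-3c)(\beta j+\beta')-(\lambda+3c)\beta+O(\omega).$$

So (7) holds if first $\beta\ge L$ and then $\beta'$ are taken large. It follows that $t_j=q^j/(q-1)+O(j^2+1)$, which gives (5).

For $0<\theta\le1$ put

$$a_j=\frac{\theta e^{-ct_j}}{K_j},\qquad h_j=\frac{a_{j+2}\,e^{-\lambda\Delta_j}}{K_jK_{j+1}},$$

and define boxes

$$\mathcal B_j=\{\,|y_1|\le a_{j+1}/K_j,\quad |y_2|\le a_j,\quad |y_3|\le h_j\,\}.$$

Note that $h_j\le a_{j+1}/K_j\le a_j$. Inequality (7) says precisely that

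$$K_je^{-\nu\Delta_j}a_j\le h_{j+1}.\tag{8}$$

Using (1) once more, we find

$$\log\frac{a_j^{m+1}}{h_j}=m\log\theta-\bigl[(m+2+q)c-D\bigr]\frac{q^j}{q-1}+O(j^2+1).$$

The bracket is positive because $q>1$. Hence $a_j^{m+1}\le h_j$ for all $j$ once $\theta$ is small.

For $y\in\mathcal B_j$ we now have $|y|\le a_j$ and $w\le h_j$, so (6) applies. At $t=t_{j+1}$, its three bounds are at most $a_{j+2}/K_{j+1}$, $a_{j+1}$ and, by (8), $h_{j+1}$. Thus $\mathcal B_j$ is carried into $\mathcal B_{j+1}$.

Since $\nu>c$, every bound in (6) is at most $\theta e^{-ct}$, as is the bound during the pulse. Gronwall's inequality over one period covers the remaining times. Finally, every sufficiently small $y\ne0$ belongs to $\mathcal B_0$ with $\theta$ a fixed multiple of $|y|$. This proves (2). ∎

## 4. Example

We now take the Lorenz field

$$f(x)=\bigl(\sigma(x_2-x_1),\ rx_1-x_2-x_1x_3,\ x_1x_2-bx_3\bigr)$$

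with arbitrary $\sigma,r,b>0$. By a UPO we mean a nonconstant periodic orbit with a multiplier outside the unit circle. Every UPO has the form assumed above, with $D=\sigma+1+b$. Since $\det\Phi(t)=e^{-Dt}$, no additive force can entrain at a rate above $D/3$.

**Lemma 2.** *Every UPO of the Lorenz system admits, for every $m$, a piecewise constant aligning pulse of order $m$ and duration $\omega$.*

*Proof.* We first construct the desired map. Write the volume form as $J(y)\,dy$, and set $G(y)=(g(y),y_1,y_2)$, where $g$ solves the ordinary differential equation

$$J(g,y_1,y_2)\,\frac{\partial g}{\partial y_3}=e^{-D\omega}J(y),\qquad g(y_1,y_2,0)=0.$$

This map has the aligning property to all orders. In the coordinates $x$ it has constant Jacobian $e^{-D\omega}$. It suffices to realize its $m$-jet, that is, its Taylor polynomial of degree $m$ at $p$. We use the saturation method of Jurdjevic and Kupka [15, Ch. 3].

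Let $\mathcal J$ be the manifold of $m$-jets at $p$ whose Jacobian is $d+O(|x-p|^m)$ for some $d>0$. It is the product of $\mathbb R^3$ and a Lie group of jets. The Lie algebra of that group consists of the fields of degree at most $m$ that vanish at the origin and have constant divergence. Flows of constant divergence act on $\mathcal J$ by composition, and the divergence-free polynomial fields span the tangent spaces of the level sets of $d$. These level sets are connected, since rescaling about $p$ deforms a jet to its affine part.

Let $\mathcal R\subset\mathcal J$ be the closure of the set reached from the identity by piecewise constant forces. Let $\mathfrak L$ be the Lie algebra generated by $f$ and the constant fields $\partial_i$. Define $\mathcal S$ as the set of fields in $\mathfrak L$ whose forward flows preserve $\mathcal R$ wherever they are defined.

By the product formula for flows and continuous dependence, $\mathcal S$ is a convex cone, closed under limits of bounded degree. By the commutator formula, $\mathfrak h=\mathcal S\cap(-\mathcal S)$ is a Lie algebra. Conjugation by the flow of an affine field in $\mathfrak h$ preserves $\mathcal S$.

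Since $f+s\partial_i\in\mathcal S$ for all real $s$, we have $\partial_i\in\mathfrak h$. Suppose next that $V\in\mathfrak h$ is affine and $[V,[V,f]]$ is a multiple of $V$. Conjugating $f$ by the flow of $V$ and subtracting a multiple of $V$ gives $f+s[V,f]\in\mathcal S$ for all $s$. Hence $[V,f]\in\mathfrak h$.

Taking $V=\partial_1,\partial_2,\partial_3$ and removing constant terms, we obtain

$$R=x_2\partial_3-x_3\partial_2,\qquad x_1\partial_3,\qquad x_1\partial_2\qquad\text{in }\mathfrak h.$$

For $V=x_1\partial_2$,

$$[V,f]=\sigma(x_1\partial_1-x_2\partial_2)+x_1^2\partial_3+(\sigma-1)V,\qquad [V,[V,f]]=-2\sigma V.$$

So $\sigma(x_1\partial_1-x_2\partial_2)+x_1^2\partial_3\in\mathfrak h$. The half turn generated by $R$ fixes its linear part and reverses its quadratic part. Both parts therefore lie in $\mathfrak h$. A quarter turn gives $x_1\partial_1-x_3\partial_3$, and hence

$$W=-2x_1\partial_1+x_2\partial_2+x_3\partial_3\in\mathfrak h.$$

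The monomials of $f$ are eigenvectors of $\operatorname{ad}W$. The eigenvalue is 3 for $x_2\partial_1$ and at most 0 for the others. Thus $e^{-3s}e^{s\operatorname{ad}W}f\to\sigma x_2\partial_1$ as $s\to\infty$, and $x_2\partial_1\in\mathcal S$. Rotating by $R$ gives $x_2\partial_1,x_3\partial_1\in\mathfrak h$. Consequently $\mathfrak h\supset\mathfrak{sl}_3$.

The divergence-free homogeneous fields of each degree form an irreducible $\mathfrak{sl}_3$-module [16, §13.2]. Since $x_1^2\partial_3\in\mathfrak h$ and

$$[x_1^2\partial_2,\ x_1^{k-1}x_2\partial_3]=x_1^{k+1}\partial_3,$$

induction on the degree shows that $\mathfrak h$ contains all divergence-free polynomial fields. The free flow visits every level $d\le1$, so $\mathcal R\supset\{d\le1\}$. Moreover, $\mathfrak L$ spans every tangent space of $\mathcal J$.

Under this rank condition, Krener's theorem [17] states that every neighborhood of a point contains a nonempty open set that can be steered to it. For the jet of $G$, take the neighborhood $\{d<1\}$. The open set lies in $\mathcal R$, so it contains a reachable jet. Hence the jet of $G$ is reached exactly. Its Jacobian forces the duration to be $\omega$. ∎

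**Theorem 2.** *Let $\Gamma$ be any UPO of the Lorenz system, $0<c<D/3$, and $B_0$ a bounded set. There is a bounded force $u$, with goal $z$, having the following properties.*

*(a) Apart from one opening excursion and copies of a single pulse of duration $\omega$, one has $u(t)=0$ and $z(t)=\phi_t(p)$. The goal entrains a ball containing $B_0$ at rate $c$, and it attains the optimal count (5).*

*(b) For every sufficiently large multiple $T$ of $\omega$, periodic repetition of $u|_{[0,T)}$ gives a periodic goal that attracts every solution. Its Floquet exponents are at most $-c+O(1/T)$. Its mean force and its mean distance from $\phi_t(p)$ are $O(T^{-1}\log T)$.*

*Proof.* Let $x^*=(0,0,r+\sigma)$, $u^*=bx^*$ and $\kappa=\min(\sigma,1,b)$. For $\xi=x-x^*$,

$$\tfrac12\tfrac{d}{dt}|\xi|^2=-\sigma\xi_1^2-\xi_2^2-b\xi_3^2+\xi\cdot(u-u^*).\tag{9}$$

In the opening excursion, the goal moves straight from $p$ to $x^*$ in time $\omega$. It rests there for a time $N\omega$ under the force $u^*$, and returns straight to $p$ in time $\omega$. After that we apply the Proposition to copies of one pulse from Lemma 2, with $(m+3)c\ge D$.

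The force is bounded independently of $N$. By (9), every sufficiently large ball $B$ about $x^*$ is forward invariant and absorbs all solutions. Choose it to contain $B_0$ and a neighborhood of $p$. During the rest, (9) gives contraction towards $x^*$ at rate $\kappa$. On $B$, the opening excursion therefore multiplies the distance to $p$ by at most $C_Be^{-\kappa N\omega}$, with $C_B$ independent of $N$. For large $N$ it carries $B$ into the neighborhood supplied by the Proposition. This proves (a).

All excursions begin and end at multiples of $\omega$, so $z(T)=p$. The period map $\Pi$ sends $B$ into itself and satisfies

$$|\Pi(x)-p|\le Ce^{-cT}|x-p|\qquad(x\in B),$$

with $C$ independent of $T$. This bounds the Floquet exponents. Since every solution enters $B$, it also gives global attraction once $Ce^{-cT}<1$. The estimates of the means follow from (5). ∎

For comparison, the orbit in [5] has $\sigma=10$, $r=75$, $b=0.4$, with reported values $\omega=2.153957$ and $|\mu_1|=2.555$. These give $\lambda\approx0.4355$ and $\nu\approx11.84$. The optimized goal of [5] has leading multiplier of modulus $0.719$, which corresponds to the rate $0.153$ under permanent forcing. By (1), the same rate is reached when each free interval is asymptotically seven times as long as the preceding one. Doubling the intervals gives the rate $1.57$. Every rate below $3.8$ is attainable.

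It remains to examine the peak force. A *flag* is a line together with a plane containing it. Flags are transported by the linearized flow.

**Lemma 3.** *Let $x$ range over a compact set, and let $\mathcal F$ be any flag. For sufficiently small $\eta$, the pair $(x,\mathcal F)$ can be steered in time $\omega$ to any pair within $\eta$ of $(\phi_\omega(x),D\phi_\omega(x)\mathcal F)$, using a force of size $O(\eta)$. The constants are uniform.*

*Proof.* Use goals $z(t)=\phi_t(x)+v(t)$ with $v(0)=0$. By the implicit function theorem and compactness, it suffices to show that $v\mapsto(z(\omega),\Phi(\omega)\mathcal F)$ has surjective derivative at $v=0$. As $v(\omega)$ is arbitrary, we need only obtain all variations of the flag with $v(\omega)=0$. We have

$$\Phi(\omega)^{-1}\delta\Phi(\omega)=\int_0^\omega\Phi^{-1}\Bigl(\sum_iv_i\,\partial_iDf\Bigr)\Phi\,dt.$$

If surjectivity fails, some nonzero functional $Y\mapsto\operatorname{tr}(P_0Y)$ vanishes on these integrals and on all matrices preserving $\mathcal F$. The latter condition makes $P_0$ nilpotent. The matrix $P=\Phi P_0\Phi^{-1}$ satisfies $\dot P=Df\,P-P\,Df$ and $\operatorname{tr}(P\,\partial_iDf)=0$. For the Lorenz field, the trace conditions read

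$$P_{12}=P_{13}=0,\qquad P_{23}=P_{32}.$$

Then $0=\dot P_{13}=\sigma P_{23}$. So $P$ is lower triangular with $P_{32}=0$, and nilpotency makes its diagonal vanish. Finally, $0=\dot P_{11}=\sigma P_{21}$ and $0=\dot P_{32}=-\sigma P_{31}$. Thus $P=0$, a contradiction. ∎

Let $\Lambda$ be the chain class of $\Gamma$. It consists of the points joined to $\Gamma$, in both directions, by long free arcs with arbitrarily small jumps. It is compact, invariant and chain transitive. A *dominated splitting* is a nontrivial continuous invariant splitting $E^-\oplus E^+$ over $\Lambda$ such that, for some $\tau>0$, the map $D\phi_\tau$ stretches every unit vector of $E^+(x)$ at least twice as much as every unit vector of $E^-(x)$.

**Theorem 3.** *Let $\Gamma$ be a UPO of the Lorenz system and $D/4\le c<D/3$.*

*(a) If $\Lambda$ has no dominated splitting, then for every $\varepsilon>0$ some goal following $\Gamma$ entrains a neighborhood of $p$ at rate $c$, attains (5), and has $\sup|u|<\varepsilon$.*

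*(b) If $\Gamma$ has a homoclinic tangency, the same conclusion holds with $\sup|u|+\int_0^\infty|u|\,dt<\varepsilon$.*

*(c) If $\Lambda$ has a dominated splitting, there is $\varepsilon>0$ such that every goal following $\Gamma$ with $\sup|u|<\varepsilon$ and bounded $\Phi$ has $n(T)\ge\gamma\sqrt T$ for some $\gamma>0$.*

*Proof.* In this range of $c$, the Proposition needs only $m=1$. Let $e_1,e_2,e_3$ be the coordinate directions at $p$, and put $U=\langle e_1,e_2\rangle$, $S=\langle e_2,e_3\rangle$. Aligning of order 1 means that the flag $\langle e_2\rangle\subset U$ is carried to $\langle e_3\rangle\subset S$.

It is enough to match the planes. Suppose a pulse of duration $\ell$ has linear part $A$ with $AU=S$. Of the lines spanned by $e_3$ and $e_3+\eta e_2$, at least one, say $l$, has a preimage at angle at least $\eta e^{-O(\ell+1)}$ from $e_1$. Hence $l'=DF(p)^{-N}A^{-1}l$ is within $\eta$ of $\langle e_2\rangle$ for some $N=O(\ell+\log(1/\eta))$. Use Lemma 3 to turn $\langle e_2\rangle\subset U$ into $l'\subset U$. Wait $N$ periods and apply the given pulse. Then use Lemma 3 to turn $l\subset S$ into $\langle e_3\rangle\subset S$. The result is aligning, and the two added forces have size $O(\eta)$.

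(a) Selgrade's theorem [18; 19, Ch. 5] states that, for a linear flow over a compact chain transitive base, the chain components of the projectivized flow correspond to the subbundles of an exponentially separated splitting. Apply it to the dual of $D\phi_t$. In the absence of domination, the flow on planes over $\Lambda$ is chain transitive. So $(p,U)$ is joined to $(p,S)$ by free arcs longer than $\omega$, with arbitrarily small jumps. Lemma 3 replaces each jump by a small force during the last $\omega$ time units of the preceding arc. We obtain an aligning pulse of arbitrarily small amplitude, and apply the Proposition to copies of it.

(b) The local unstable and stable manifolds of $\Gamma$ are $\{y_3=0\}$ and $\{y_1=0\}$. The tangent homoclinic orbit meets the $y_1$-axis at a point $x_-$, and later the $y_3$-axis at a point $x_+$. The free flow from $F^{-k}(x_-)$ to $F^k(x_+)$ carries the tangent plane of the first manifold to that of the second. These points and planes are exponentially close in $k$ to $(p,U)$ and $(p,S)$.

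Close both ends by Lemma 3, and make the pulse aligning with $\eta=e^{-k}$. Its duration is $O(k)$ and its trajectory stays in a fixed compact set. Its force acts on four intervals of length $\omega$ and is exponentially small in $k$. Apply the Proposition with $k=k_0+j$ and $k_0$ large.

(c) For small $\varepsilon$, all excursions stay in a prescribed neighborhood of $\Lambda$. Otherwise, by (9) and compactness, a point outside that neighborhood would belong to the chain class. Domination provides a strictly invariant cone field about $E^+$, which persists under small perturbations [20, App. B]. Thus $\Phi(t)E^+(z(0))$ stays uniformly transverse to $E^-$ whenever $z(t)\in\Gamma$.

Let $k=\dim E^+$. On $\Gamma$, the bundle $E^+$ is spanned by the $k$ leading Floquet directions. Their exponents sum to $\lambda$ for both $k=1$ and $k=2$. Tracking $k$-dimensional volume gives

$$k\log\|\Phi(T)\|\ge\lambda T-O\bigl(n(T)^2\bigr),$$

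and the claim follows. ∎

In cases (a) and (b), cutting the force at a large time $t_j$ and repeating it gives an exponentially stable periodic goal with peak force below $\varepsilon$. It lies on the UPO for a fraction of the period that tends to 1 as $j\to\infty$.

## 5. Conclusion

The number of open-loop interventions needed to maintain a Lorenz UPO grows like $\log T/\log q$, with $q$ given by (1). The lower bound holds for every volume-contracting saddle orbit in three dimensions. The construction applies to any such orbit that admits aligning pulses of sufficient order.

The results have two limitations. First, the model is exact and noiseless. A disturbance introduced at the start of a free interval of length $\Delta$ can grow by $e^{\lambda\Delta}$, so noise restricts the usable period. Second, Theorem 2 reduces the mean force, and its peak force is not claimed to be below that of [5]. Arbitrarily small peak forces are obtained in Theorem 3 with a local basin. Whether the particular orbit of [5] satisfies the condition of that theorem has not been decided here.
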